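\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Cov}{Cov}
\title{Sharp propagation of chaos for spatial mean-field models in ecology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Spatial mean-field models replace many randomly interacting sites by independent sites governed by a nonlocal equation. For the finite-state models of Patterson, Levin, Staver and Touboul, we find the optimal error of this approximation, in total variation on path space, for any number $k$ of the $N$ sites. If the rate functions have Lipschitz derivatives, the error is $O(k/N)$. This holds even when the rates vanish and the relative entropy is infinite. For rougher rates, the error is governed by a second modulus of smoothness and by the behavior of the rates at their zeros. The estimates extend to inhomogeneous site placement and short-range kernels, with $N$ replaced by the number of neighbors. We prove matching lower bounds. In particular, $k$ sites of the Staver-Levin grass-forest model are asymptotically independent exactly when $k=o(N)$. The proof rests on an inequality for arbitrary measures on product spaces, which turns a global entropy bound into a local bound of order $k/N$.
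\end{abstract}

\section{Introduction}

A field survey follows a sample of sites in a landscape over time. A mean-field model predicts that the recorded histories are independent, with laws computed from a deterministic equation. It is natural to ask how accurate this prediction is, and how large the sample can be before it fails.

Motivated by the Staver-Levin model of savanna and forest \cite{SL}, Patterson, Levin, Staver and Touboul \cite{PLST} studied $N$ sites whose jump rates are Lipschitz functions of weighted densities. Their main theorem gives convergence to a McKean-Vlasov jump process and asymptotic independence of any fixed number of sites. It is proved by coupling \cite{Sznitman}, which gives an error $O(N^{-1/2})$ for one site and hence $O(k/\sqrt N)$ for $k$ sites.

Better rates are known in several settings. For jump processes with binary interactions, the total variation error is $O(k^2/N)$ \cite{GM,PPS}. Gast \cite{Gast} showed that expected values have bias $O(1/N)$ for smooth rates, and examined the role of smoothness. Versions for heterogeneous populations and networks are in \cite{AG,KR}. For rates that are nonlinear in the empirical measure, Lim and Zhang \cite{LZ} bound the relative entropy of $k$ particles by $O(k/N)$. This gives $O(\sqrt{k/N})$ in total variation, and they note that the sharper rate known for diffusions is beyond their method. That rate, $(k/N)^2$ in entropy and $k/N$ in total variation, is due to Lacker \cite{Lacker}. It was extended to non-exchangeable diffusions by Lacker, Yeung and Zhou \cite{LYZ}, and to smooth non-pairwise drifts by Arnese and Lacker \cite{AL1}. These three works use the BBGKY hierarchy and nondegenerate noise. In ecology the noise is degenerate, since a birth rate vanishes where there are no parents. In the class of \cite{PLST}, the law of a site need not even be absolutely continuous with respect to its limit.

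We obtain the sharp total variation rate for this whole class and for all $k\le N$. With Lipschitz derivatives it is $k/N$, whether or not the rates vanish. Below this regularity there are two different optimal rates, according to the behavior of the rates near their zeros.

Our main tool, Theorem \ref{thm:marg}, concerns any measure with total correlation $H$. It shows that a random $k$-coordinate marginal is within $C(k/N)(\sqrt H+H)$ of independence, where subadditivity and Pinsker's inequality give $\sqrt{2Hk/N}$. Its proof follows the pattern of complex hypercontractivity and level-$d$ inequalities \cite{Weissler,OD}. We apply it to a truncated system, whose entropy we bound by a Gronwall argument in the spirit of Jabin and Wang \cite{JW}. Typical marginals are also the subject of a recent preprint of Arnese and Lacker \cite{AL2}. They too separate dependence from the error in the one-site laws in order to obtain sharp mean-field approximations, and we claim no priority for that principle.

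Section \ref{sec:model} defines the models and states the main results. Section \ref{sec:opt} discusses their optimality. All proofs are in Section \ref{sec:proofs}.

\section{Stochastic Models of Vegetation Dynamics}\label{sec:model}

\subsection{The microscopic model and its mean-field limit}

The landscape is a Borel set $\Gamma\subset\R^2$. Site $i\in\{1,\dots,N\}$ has a location $r_i\in\Gamma$ and a state $X^i(t)$ in a set $\mathcal S$ with $K$ elements. Each transition $e=(x,y)$, $x\ne y$, has a rate function $\Phi_e:\R_+\to\R_+$, a kernel $W_e:\Gamma^2\to\R_+$, and a state $\psi(e)\in\mathcal S\cup\{\emptyset\}$. Site $i$ jumps from $x$ to $y$ at rate $\Phi_e(V^i_e(t^-))$, where
\[
V^i_e(t)=\frac1N\sum_{j=1}^N W_e(r_i,r_j)\1_{\{X^j(t)=\psi(e)\}}.
\]
We assume the following.
\begin{description}
\item[$H_{IC}$.] The pairs $(r_i,X^i(0))$ are independent. The location $r_i$ has law $q_i$, and given $r_i$ the state $X^i(0)$ has law $\mu_0(r_i,\cdot)$, for a Markov kernel $\mu_0$.
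\item[H1.] Each $\Phi_e$ is $L$-Lipschitz.
\item[H2.] Each $W_e$ is bounded and measurable.
\end{description}
These are the hypotheses of \cite{PLST}, except that there all the $q_i$ are equal. We allow, for instance, deterministic locations.

Put $q=N^{-1}\sum_iq_i$. The generalized Kolmogorov equations are
\begin{equation}\label{eq:GKE}
\partial_tp_x=\sum_{y\ne x}\big(\bar\lambda_{(y,x)}p_y-\bar\lambda_{(x,y)}p_x\big),\qquad p_x(0,r)=\mu_0(r,x),
\end{equation}
where $p_\emptyset=0$ and
\[
\bar\lambda_e(t,r)=\Phi_e(u_e(t,r)),\qquad u_e(t,r)=\int_\Gamma W_e(r,r')\,p_{\psi(e)}(t,r')\,dq(r').
\]
Under H1 and H2 they have a unique solution with values in the probability vectors \cite[Section 4]{PLST}. The mean-field process $\bar X^i$ starts from $X^i(0)$ and jumps at the rates $\bar\lambda_e(t,r_i)$. Given $r_i$, its law at time $t$ is $p(t,r_i)$.

To keep track of the range of interaction, fix Borel sets $\Gamma_i$ with $q_i(\Gamma_i)=1$, a matrix $(\xi_{ij})$, and numbers $B\ge1$ and $1\le n\le N$ such that
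\begin{equation}\label{eq:range}
W_e\le N\xi_{ij}\ \text{ on }\Gamma_i\times\Gamma_j,\qquad \xi_{ij}\le \frac Bn,\qquad \sum_j\xi_{ij}\le B,\qquad\sum_i\xi_{ij}\le B.
\end{equation}
This is not an additional hypothesis. By H2 it always holds with $n=N$ and $B=\max(1,\sup_e\|W_e\|_\infty)$. In general, $n$ is the effective number of neighbors of a site.

\subsection{A sharp convergence result}

Fix $\tau>0$. Let $P$ be the joint law of the histories $Z^i=(r_i,(X^i(t))_{t\le\tau})$. Let $Q_i$ be the law of $\bar Z^i=(r_i,(\bar X^i(t))_{t\le\tau})$, and put $Q=\bigotimes_iQ_i$. A subscript $A\subset\{1,\dots,N\}$ denotes a marginal. For a signed measure $\pi$ we write $\pi f=\int f\,d\pi$ and $\|\pi\|=\sup_{|f|\le1}|\pi f|$. The mean-field error and the distance from independence are
\[
D_k=\avg_{|A|=k}\|P_A-Q_A\|,\qquad I_k=\avg_{|A|=k}\Big\|P_A-\bigotimes_{i\in A}P_i\Big\|.
\]
When the $q_i$ are equal, as in \cite{PLST}, the system is exchangeable and the averages can be dropped.

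The smoothness of the rates enters through
\[
\eps_n=\frac1n+\max_e\,\sup\Big\{|\Phi_e(u+v)-2\Phi_e(u)+\Phi_e(u-v)|:\ 0\le v\le n^{-1/2},\ u\pm v\in[0,2B]\Big\}.
\]
By H1, $\eps_n\le(1+2L)n^{-1/2}$. The second part of the theorem also uses the following condition.
\begin{description}
\item[H3.] Each $\Phi_e$ has a Lipschitz derivative in a neighborhood, in $\R_+$, of each of its zeros.
\end{description}
Strictly positive, constant and linear rate functions all satisfy H3.

\begin{theorem}\label{thm:main}
Assume $H_{IC}$, H1 and H2, and let $n,B$ be as in \eqref{eq:range}. Let $\tau>0$ and $1\le k\le N$.

\textbf{I. Arbitrary rates.} There is a constant $C$, depending only on $K,L,B$, such that
\[
D_k+I_k\le C\ee^{C\tau}\,k\,\eps_n .
\]

\textbf{II. Rates that are regular at their zeros.} If H3 holds, there is a constant $C$, depending only on $K,B$ and the functions $\Phi_e$, such that
\[
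I_k\le C\ee^{C\tau}\,\frac kn,\qquad D_k\le C\ee^{C\tau}\Big(\frac kn+\sqrt k\,\eps_n\Big).
\]
\end{theorem}

In the setting of \cite{PLST} we have $n=N$, and the bounds on $D_k$ are as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
Regularity of the $\Phi_e$ & In general & Under H3\\
\midrule
Lipschitz & $k/\sqrt N$ & $\sqrt{k/N}$\\
$C^{1,\gamma-1}$, $1<\gamma<2$ & $kN^{-\gamma/2}$ & $k/N+\sqrt k\,N^{-\gamma/2}$\\
$C^{1,1}$ & $k/N$ & $k/N$\\
\bottomrule
\end{tabular}
\end{center}
Every entry is optimal, as we show in Section \ref{sec:opt}. Under H3, roughness of the rates does not affect the bound on $I_k$.

The passage from $N$ sites to $k$ sites does not use the dynamics. We write $H(\cdot|\cdot)$ for relative entropy.

\begin{theorem}\label{thm:marg}
Let $P$ be a probability measure on a product $E_1\times\dots\times E_N$ of measurable spaces. Let $\mu=\bigotimes_i\mu_i$ be a product probability measure, and put $H=H(P|\mu)$. There is a universal constant $C$ such that, for $1\le k\le N$,
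\[
\avg_{|A|=k}\Big\|P_A-\mu_A-\sum_{i\in A}(P_i-\mu_i)\otimes\mu_{A\setminus\{i\}}\Big\|\le C\,\frac kN\big(\sqrt H+H\big).
\]
\end{theorem}

When $\mu_i=P_i$, the sum vanishes and $H$ is the total correlation of $P$.

\begin{example}[The Staver-Levin model]
In the four-species model of \cite{PLST}, the rate functions are linear or constant, except for the forest mortality $\phi$ and the sapling maturation rate $\omega$. If these two are positive and Lipschitz, then $I_k=O(k/N)$. If they are $C^{1,1}$, as for the sigmoids used in \cite{PLST}, then $D_k=O(k/N)$. No lower bound on the initial density of any species is needed.
\end{example}

\begin{example}[Short-range dispersal]
Place the sites on a regular grid in the unit square. Take $W_e(r,r')=\sigma^{-2}\hat W_e((r-r')/\sigma)$, with $\hat W_e$ bounded and compactly supported and $N^{-1/2}\le\sigma\le1$. Then \eqref{eq:range} holds with $n=N\sigma^2$ and with $B$ independent of $N$ and $\sigma$. For $C^{1,1}$ rates we get $D_k=O(k/(N\sigma^2))$.
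\end{example}

\section{Analysis of the Error: Optimality}\label{sec:opt}

In this section $c>0$ may depend on $\tau$ and on the parameters of the model, but not on $k,n,N$.

\subsection{The grass-forest model in a single patch}

Consider the two-state model of \cite[Section 3.1]{PLST}. If $V$ is the fraction of forest sites, grass turns into forest at rate $\bar JV$, with $\bar J>0$, and forest turns into grass at rate $\phi(1-V)$. Initially the sites are independently forest with probability $p\in(0,1)$.

\begin{proposition}\label{prop:SL}
Let $\phi\ge0$ be nondecreasing and Lipschitz. If $2\le k\le N$ and $|A|=k$, then $\|P_A-\pi\|\ge ck/N$ for every product probability measure $\pi$.
\end{proposition}

Thus $I_k\asymp k/N$ for $k\ge2$ when $\phi$ is positive, and $D_k\asymp k/N$ when $\phi$ is $C^{1,1}$. In either case, $k$ sites are asymptotically independent if and only if $k=o(N)$.

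\subsection{Rough and vanishing rates}

Let $n$ divide $N$, and split the sites into patches of size $n$. Take $W=N/n$ within a patch and $W=0$ between patches, so that $B=1$. The states are $0,1,2$. The only transition is $0\to2$, at rate $\Phi(V)$, where $V$ is the fraction of the patch in state $1$. Initially the sites are independently in state $1$ with probability $p$, and otherwise in state $0$.

\begin{proposition}\label{prop:patch}
Let $1\le\gamma\le2$ and let $n$ be large enough.
\begin{enumerate}[(i.)]
\item Let $p=\frac12$ and $\Phi(u)=|u-\frac12|^\gamma$ on $[0,2]$. Then $\eps_n\asymp n^{-\gamma/2}$, and $D_k\ge c\min(1,k\eps_n)$ for all $k$. If $\gamma<2$ and $n=N$, then $I_k\ge c$ for $k=2\lfloor N^{\gamma/2}\rfloor$.
\item Let $p=\frac12$ and $\Phi(u)=1+|u-\frac12|^\gamma$ on $[0,2]$. Then $D_k\ge c\sqrt k\,\eps_n$ for $k\le n^{2-\gamma}$.
\item Let $\Phi$ be Lipschitz and $n=N$. If $ND_1$ is bounded uniformly in $N$ and in $p\in[a,b]\subset(0,1)$, then $\Phi$ has a Lipschitz derivative on $(a,b)$.
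\item Let $\Phi(u)=u$ and $n=N$. Start a set $A$ of $k=\lfloor\sqrt N\rfloor$ sites as above with $p=\frac12$, and start all other sites in state $2$. Then $\|P_A-Q_A\|\ge cN^{-1/4}$, although $D_k=O(N^{-1/2})$.
\end{enumerate}
\end{proposition}

By (i), the bound on $D_k$ in part I of Theorem \ref{thm:main} is optimal for all $k$, $n$ and $\gamma$, and H3 cannot be dropped from part II. The case $\gamma=2$ attains the term $k/n$ in part II. In this example $H(P_i|Q_i)=\infty$, so the theorem has no analogue in relative entropy. By (ii), the term $\sqrt k\,\eps_n$ is attained throughout the range in which it dominates. By (iii), $C^{1,1}$ regularity is necessary for the rate $k/N$, away from extreme densities. By (iv), the average over $A$ cannot be replaced by a maximum when the $q_i$ differ.

For $n\ll N$ we claim optimality only over the stated classes of rates. Particular models may do better, as diffusions do \cite{LYZ}. The estimates are also not uniform in time, and cannot be, because the finite Staver-Levin system is eventually absorbed in the all-grass state \cite{PLST}.

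\section{Proofs of Main Results}\label{sec:proofs}

We first prove Theorem \ref{thm:marg}. We then truncate the jump rates, and show that the truncated system is close to the original one and has small entropy relative to $Q$. It remains after that to estimate the laws of single sites.

\subsection{Mathematical preliminaries}

In the proof of Theorem \ref{thm:main}, $C$ denotes a constant with the dependence allowed there, and $C_\tau$ denotes a quantity of the form $C\ee^{C\tau}$.

Let $\kappa(\pi,\pi')=\int(\sqrt{d\pi}-\sqrt{d\pi'})^2$, so that $\kappa(\pi,\pi')\le H(\pi|\pi')$. The Cauchy-Schwarz and triangle inequalities give
\begin{align}
|\pi F-\pi'F|^2&\le2\kappa(\pi,\pi')\,(\pi F^2+\pi'F^2),\label{eq:hel1}\\
\big(\sqrt{\pi F}-\sqrt{\pi'F}\big)^2&\le b\,\kappa(\pi,\pi')\qquad\text{if }0\le F\le b.\label{eq:hel2}
\end{align}
Let $\pi$ be a law on a product space and $\mu$ a product measure. Order the coordinates in any way, and let $\hat\pi_j$ be the conditional law of coordinate $j$ given its predecessors. The chain rule for entropy and convexity give
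\begin{equation}\label{eq:chain}
\sum_j\kappa(\pi_j,\mu_j)\le\sum_j\E\,\kappa(\hat\pi_j,\mu_j)\le H(\pi|\mu).
\end{equation}
We also use $H(\pi|\bigotimes_j\pi_j)\le H(\pi|\mu)$ and $\pi F\le H(\pi|\mu)+\log\mu(\ee^F)$.

For $b\ge0$, put
\[
h(x,b)=\min(x^2/b,|x|),\qquad h(x,0)=|x|.
\]
This function is homogeneous of degree one, nondecreasing in $|x|$ and nonincreasing in $b$. It satisfies $h(x+x',b)\le4h(x,b)+4h(x',b)$.

Finally, we use two standard facts about a multivariate point process with bounded intensities, in the filtration generated by the process and its initial data \cite{Jacod}. First, every bounded martingale is its initial value plus predictable integrals against the compensated counting processes. Second, suppose that two such laws agree initially and have intensities $\lambda_m\le2\bar\lambda_m$. Then the first is absolutely continuous with respect to the second, and the relative entropy on $[0,t]$ is
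\begin{equation}\label{eq:girs}
\E\sum_m\int_0^t\Big(\lambda_m\log\frac{\lambda_m}{\bar\lambda_m}-\lambda_m+\bar\lambda_m\Big)ds\le\E\sum_m\int_0^t\frac{(\lambda_m-\bar\lambda_m)^2}{\bar\lambda_m}\,ds .
\end{equation}
Here $\E$ refers to the first law, and the integrands are zero where $\bar\lambda_m=0$.

\subsection{Random marginals: proof of Theorem \ref{thm:marg}}

Let $(E,\mu)$ be a probability space and $0<\rho\le1$. Adjoin a point $*$ to $E$, and put $\nu=(1-\rho)\delta_*+\rho\mu$. For $z\in\mathbb C$ and bounded $f:E\cup\{*\}\to\mathbb C$, define
\[
T_zf(x)=\nu f+z\rho\,(f(x)-\mu f),\qquad x\in E.
\]
Note that $T_1f(x)=(1-\rho)f(*)+\rho f(x)$.

\begin{lemma}\label{lem:hyp}
If $p\ge2$ and $|z|\le R_p:=\frac1{16}\min\{(p\rho)^{-1/2},(p\rho)^{-1}\}$, then $\|T_zf\|_{L^p(\mu)}\le\|f\|_{L^p(\nu)}$.
\end{lemma}

\begin{proof}
The function $\Psi(t)=|1+t|^p-1-p\operatorname{Re}t$ is convex and nonnegative on $\mathbb C$. We claim that
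\begin{equation}\label{eq:two}
\Psi(vt)\le\rho\,\Psi(t)\qquad\text{for all $t\in\mathbb C$, if }|v|\le\tfrac18\min\{\sqrt{\rho/p},1/p\}.
\end{equation}
The second derivative of $s\mapsto|1+st|^p$ lies between $p$ and $p(p-1)$ times $|t|^2|1+st|^{p-2}$. Taylor's formula therefore gives
\[
\Psi(vt)\le\frac{p^2}2|v|^2|t|^2(1+|v||t|)^{p-2}\le\frac{p\rho}{128}|t|^2(1+|v||t|)^{p-2}.
\]
If $|t|\le8$, the last factor is at most $\ee$, while $\Psi(t)\ge\frac p2|t|^2$ by Bernoulli's inequality. If $|t|\ge8$, then $1+|v||t|\le3|t|/8\le|1+st|$ for $s\in[\frac12,1]$. Taylor's formula with integral remainder then gives $\Psi(t)\ge\frac p8|t|^2(3|t|/8)^{p-2}$. In both cases \eqref{eq:two} follows.

By homogeneity and continuity we may assume that $\nu f=1$. Put $g=f-1$ and $v=2z\rho$. By convexity, Jensen's inequality and \eqref{eq:two},
\[
\|T_zf\|_{L^p(\mu)}^p-1=\mu\Psi\big(\tfrac v2(g-\mu g)\big)\le\tfrac12\mu\Psi(vg)+\tfrac12\mu\Psi(-vg)\le\rho\,\mu\Psi(g)\le\nu\Psi(g).
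\]
The last quantity equals $\|f\|_{L^p(\nu)}^p-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:marg}]
Let $\Lambda(A)$ be the norm in the statement, and let $\varphi_A$, with $|\varphi_A|\le1$, be a real function attaining it. Together the $\varphi_A$ define one function $\varphi$ on $\prod_i(E_i\cup\{*\})$, where $A$ is the set of coordinates different from $*$. Applying $T_z$ in every coordinate gives a polynomial $U(z)=\sum_dz^dU_d$, whose coefficients are real functions on $\prod_iE_i$.

By Lemma \ref{lem:hyp} and Fubini's theorem, one coordinate at a time, $\|U(z)\|_{L^p(\mu)}\le1$ for $|z|\le R_p$. Cauchy's formula gives $\|U_d\|_{L^p(\mu)}\le R_p^{-d}$.

Now let $A$ contain each index independently with probability $\rho$. Then
\[
U(1)=\E_A\varphi_A,\qquad U_0=\E_A\mu_A\varphi_A,\qquad U_1=\E_A\sum_{i\in A}\big(\mu_{A\setminus\{i\}}\varphi_A-\mu_A\varphi_A\big).
\]
Hence $F=U(1)-U_0-U_1$ satisfies $\mu F=0$ and $PF=\E_A\Lambda(A)$.

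If $R_p\ge2$, then $\|F\|_{L^p(\mu)}\le\sum_{d\ge2}R_p^{-d}\le512\,p\rho$. Otherwise $p\rho>2^{-10}$, and $\|F\|_{L^p(\mu)}\le2+R_p^{-1}\le2560\,p\rho$. Put $b=2560\,\ee\rho$. Expanding the exponential and using $p^p\le\ee^pp!$, we obtain $\mu(\ee^{\theta F})\le1+2b^2\theta^2$ for $0<b\theta\le\frac12$. Therefore $PF\le H/\theta+2b^2\theta$. We may assume $0<H<\infty$, and the choice $b\theta=\min(\sqrt H,\frac12)$ gives
\[
\E_A\Lambda(A)\le b\,(3\sqrt H+2H).
\]

Integrating out a coordinate shows that $\Lambda(A)$ is nondecreasing in $A$. So its average over sets of a given size is nondecreasing in that size. Take $\rho=\min(1,2k/N)$. Chebyshev's inequality gives $\P(|A|\ge k)\ge\frac12$, and thus $\avg_{|A|=k}\Lambda(A)\le2\E_A\Lambda(A)$.
\end{proof}

\subsection{Coupling with a truncated system}

Write $u^i_e(t)=u_e(t,r_i)$ and $\bar\lambda^i_e=\Phi_e(u^i_e)$. The \emph{truncated system} $\tilde X$ has the same locations and initial states as $X$, and has rates
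\[
\tilde\lambda^i_e=\min\big\{\Phi_e(\tilde V^i_e),\,2\bar\lambda^i_e\big\}.
\]
Here $\tilde V^i_e$ is defined like $V^i_e$, from $\tilde X$. Its histories are $\tilde Z^i$, with joint law $\tilde P$.

We drive $X$, $\tilde X$ and $\bar X$ by the same independent Poisson measures $\mathcal N^i_e$ on $\R_+^2$. A site in state $x$ makes the transition $e=(x,y)$ at each point of $\mathcal N^i_e$ that lies below its rate. The $\bar Z^i$ are then independent. Two copies of a site that have agreed so far separate at a rate at most the sum over $e$ of the absolute differences of their rates.

For histories $z=(r,x(\cdot))$ and $z'=(r',x'(\cdot))$ of sites $i$ and $j$, put
\[
w_e(t,z,z')=N^{-1}W_e(r,r')\1_{\{x'(t)=\psi(e)\}}\in[0,\xi_{ij}].
\]
This depends on $z$ only through $r$. We have $\tilde V^i_e=\sum_jw_e(t,\tilde Z^i,\tilde Z^j)$ and $u^i_e=\sum_jQ_j[w_e(t,\tilde Z^i,\cdot)]$, and both lie in $[0,B]$. Dropping $t$ and $e$ from the notation, define
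\[
S_i^>(z)=\sum_{j>i}\big(w(z,\tilde Z^j)-Q_j[w(z,\cdot)]\big),
\]
and define $S_i^<$ likewise. Then
\begin{equation}\label{eq:split}
\big|\tilde V^i-u^i-S_i^>(\tilde Z^i)-S_i^<(\tilde Z^i)\big|\le B/n .
\end{equation}

\begin{lemma}\label{lem:mom}
For all $i$, $e$ and $t\le\tau$,
\[
\E(\tilde V^i-u^i)^4\le C_\tau n^{-2},\qquad \E\big[S_i^>(\tilde Z^i)^2+Q_i[(S_i^>)^2]\big]\le C_\tau/n,
\]
and the same holds for $S_i^<$. Moreover, $\P(Z^i\ne\bar Z^i)\le C_\tau n^{-1/2}$.
\end{lemma}

\begin{proof}
Let $d_j(t)$ indicate that $\tilde X^j$ and $\bar X^j$ differ somewhere on $[0,t]$, and put $Y_i=\sum_j\xi_{ij}d_j$. Let $\Delta_i=\sum_e|\bar V^i_e-u^i_e|$, with $\bar V$ defined from $\bar X$. Given $r_i$, the difference $\bar V^i_e-u^i_e$ is a sum of independent centered terms bounded by $\xi_{ij}$, apart from the term $j=i$. Since $\sum_j\xi_{ij}^2\le B^2/n$, we have $\E\Delta_i^4\le Cn^{-2}$.

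The rate $\tilde\lambda^j_e$ is an $L$-Lipschitz function of $\tilde V^j_e$ that equals $\bar\lambda^j_e$ at $u^j_e$. Also $|\tilde V^j_e-\bar V^j_e|\le Y_j$. So $d_j$ jumps at a rate at most $C(Y_j+\Delta_j)$. With $y(t)=\max_i\E Y_i(t)^4$, Young's inequality gives
\[
\E Y_i(t)^4\le C\int_0^t\sum_j\xi_{ij}\,\E\big[(Y_i^3+n^{-3})(Y_j+\Delta_j)\big]ds\le C\int_0^t\big(y(s)+n^{-2}\big)ds .
\]
By Gronwall's lemma $y\le C_\tau n^{-2}$, which proves the first bound.

For the second, $S_i^>(z)$ differs by at most $Y_i$ from the same sum built from $(\bar Z^j)_{j>i}$. That sum has second moment at most $B^2/n$ for each $z$, and these $\bar Z^j$ are independent of $r_i$.

The same argument applies with $X$ in place of $\tilde X$. Integrating the jump rate of $d_i$ then gives the last bound.
\end{proof}

\subsection{The rate functions near their zeros}

We prove both parts of Theorem \ref{thm:main} together, by setting
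\[
(\alpha,\beta)=(\eps_n,0)\ \text{ in part I},\qquad(\alpha,\beta)=(1/n,\eps_n)\ \text{ in part II}.
\]
In both cases $\alpha\ge1/n$ and $\beta\le Cn^{-1/2}$, so that $\beta\sqrt\alpha\le C\alpha$. The next lemma adapts Glaeser's inequality $(\Phi')^2\le C\Phi$ \cite{Glaeser} to the scale $n^{-1/2}$ and to the boundary point $u=0$.

\begin{lemma}\label{lem:reg}
For each $\Phi=\Phi_e$ there is a measurable function $a:[0,B]\to[-L,L]$ with the following properties. For $u,v\in[0,B]$ and $\Delta=v-u$,
\begin{align}
|\Phi(v)-\Phi(u)-a(u)\Delta|&\le C\big(\alpha+\beta\sqrt{\Phi(u)}\big)(1+n\Delta^2),\label{eq:T1}\\
h\big(\Phi(v)-\Phi(u),\Phi(u)\big)&\le C\alpha(1+n\Delta^2)+Ch(\Delta,u).\label{eq:T2}
\end{align}
In part II, moreover,
\begin{equation}\label{eq:T3}
a(u)^2u\le C(\Phi(u)+1/n).
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ interpolate $\Phi$ linearly on a uniform grid of $[0,2B]$ with mesh $\theta\in[\frac12n^{-1/2},n^{-1/2}]$. In each cell, consider a point where $|\Phi-g|$ is largest, and take the second difference centered there that reaches the nearer endpoint. This shows that $|\Phi-g|\le\eps_n$. The slope of $g$ changes by at most $\eps_n/\theta$ at each node, and at most $1+|\Delta|/\theta$ nodes lie between $u$ and $v$. So the right derivative $a$ of $g$ at $u$ satisfies
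\begin{equation}\label{eq:tay}
|\Phi(v)-\Phi(u)-a\Delta|\le\eta\,(1+n\Delta^2)\qquad\text{for all }v\in[0,2B],
\end{equation}
with $\eta=C\eps_n$.

In part II, H3 and compactness give $m>0$ with the following property. If $\Phi(u)<m$, then \eqref{eq:tay} also holds with $a=\Phi'(u)$ and $\eta=C/n$, and we use this slope instead. (For $v$ far from $u$, the bound follows from H1.) If $\Phi(u)\ge m$, we keep the first slope, and all three claims follow at once from \eqref{eq:tay} and H1.

In all remaining cases \eqref{eq:tay} holds with $\eta=C\alpha$, which gives \eqref{eq:T1}. Increase $C$ so that $n\eta\ge L$, and put $b=\Phi(u)+\eta$. Since $\Phi\ge0$, \eqref{eq:tay} implies $-a\Delta\le b+n\eta\Delta^2$ whenever $u+\Delta\in[0,2B]$. Take $\Delta=-a/(2n\eta)$ if this is admissible. If it is not, then $a>2n\eta u$, and we take $\Delta=-u$. We find that
\[
a^2\le4n\eta b\qquad\text{or}\qquad a>0\ \text{ and }\ au\le2b .
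\]
In part II we have $n\eta=C$, so this gives \eqref{eq:T3}.

For any $\Delta$, the first alternative gives $h(a\Delta,b)\le4n\eta\Delta^2$. The second gives $h(a\Delta,b)\le h(a\Delta,au/2)\le2Lh(\Delta,u)$. By \eqref{eq:tay}, the bound \eqref{eq:T2} therefore holds with $b$ in place of $\Phi(u)$ as the second argument of $h$. Finally, $h(x,\Phi(u))\le2h(x,b)+2\eta$, as one checks separately for $\Phi(u)\ge\eta$ and $\Phi(u)<\eta$.
\end{proof}

\subsection{Entropy of the truncated system}

Put
\[
h^i_e=h\big(\Phi_e(\tilde V^i_e)-\bar\lambda^i_e,\bar\lambda^i_e\big),\qquad G(t)=\sum_{i,e}\E h^i_e(t).
\]
The definition of $\tilde\lambda^i_e$ gives
\begin{equation}\label{eq:clip}
(\tilde\lambda^i_e-\bar\lambda^i_e)^2/\bar\lambda^i_e\le h^i_e,\qquad 0\le\Phi_e(\tilde V^i_e)-\tilde\lambda^i_e\le h^i_e .
\end{equation}

\begin{proposition}\label{prop:ent}
We have
\[
\int_0^\tau G(t)\,dt+H(\tilde P|Q)+\sum_i\P(Z^i\ne\tilde Z^i)\le C_\tau N\alpha .
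\]
\end{proposition}

\begin{proof}
Let $H_t$ be the entropy of $\tilde P$ relative to $Q$ for histories restricted to $[0,t]$. By \eqref{eq:girs} and \eqref{eq:clip}, $H_t\le\int_0^tG$. We claim that, for fixed $t$ and $e$,
\begin{equation}\label{eq:claim}
\sum_i\E h(\tilde V^i-u^i,u^i)\le C(N/n+H_t).
\end{equation}

Restrict all histories to $[0,t]$. Let $\hat P_j$ be the conditional law of $\tilde Z^j$ given $(\tilde Z^l)_{l<j}$, and put $\kappa_j=\kappa(\hat P_j,Q_j)$. Fix $i$, and for $j>i$ put
\[
w_j=w(\tilde Z^i,\tilde Z^j),\qquad\hat b_j=\hat P_j[w(\tilde Z^i,\cdot)],\qquad b_j=Q_j[w(\tilde Z^i,\cdot)].
\]
Then $\sum_jb_j\le u^i$, and \eqref{eq:hel2} gives $(\hat b_j^{1/2}-b_j^{1/2})^2\le\xi_{ij}\kappa_j$. With $\mathcal J=\{j>i:\hat b_j\le2b_j\}$, write
\[
S_i^>(\tilde Z^i)=\sum_{j\in\mathcal J}(w_j-\hat b_j)+\sum_{j\in\mathcal J}(\hat b_j-b_j)+\sum_{j>i,\,j\notin\mathcal J}(w_j-b_j)=:M_1+M_2+M_3 .
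\]
The event $\{j\in\mathcal J\}$ is determined by $(\tilde Z^l)_{l<j}$. So $M_1$ is a sum of martingale differences, and $\E[M_1^2\mid\tilde Z^i]\le2Bu^i/n$. By Cauchy-Schwarz, $M_2^2\le6u^i\sum_j\xi_{ij}\kappa_j$. For $j\notin\mathcal J$ we have $\hat b_j+b_j\le C\xi_{ij}\kappa_j$, so $\E|M_3|\le C\sum_j\xi_{ij}\E\kappa_j$. Consequently
\[
\E h\big(S_i^>(\tilde Z^i),u^i\big)\le C/n+C\sum_j\xi_{ij}\E\kappa_j .
\]
Sum over $i$, using the column bound in \eqref{eq:range} and then \eqref{eq:chain}. Reversing the order of the sites handles $S_i^<$. Together with \eqref{eq:split}, this proves \eqref{eq:claim}.

Now \eqref{eq:T2}, Lemma \ref{lem:mom} and \eqref{eq:claim} give $G(t)\le C_\tau N\alpha+C\int_0^tG$. Gronwall's lemma bounds the first two terms in the proposition.

For the third, let $d_i(t)$ indicate that $X^i$ and $\tilde X^i$ differ somewhere on $[0,t]$. By H1 and \eqref{eq:clip}, it jumps at a rate at most $C\sum_j\xi_{ij}d_j+\sum_eh^i_e$. Hence
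\[
\sum_i\E d_i(t)\le C\int_0^t\sum_j\E d_j(s)\,ds+\int_0^tG(s)\,ds,
\]
and Gronwall's lemma applies again.
\end{proof}

\subsection{The laws of single sites}

For a family $f=(f_i)$ of bounded measurable functions of one history, put
\[
\|f\|_\infty=\max_i\sup|f_i|,\qquad\|f\|_2^2=\frac1N\sum_iQ_if_i^2,\qquad\mathcal B(f)=\frac1N\sum_i(\tilde P_i-Q_i)f_i .
\]

\begin{proposition}\label{prop:bias}
$|\mathcal B(f)|\le C_\tau\big(\alpha\|f\|_\infty+\beta\|f\|_2\big)$.
\end{proposition}

\begin{proof}
Let $\Theta(t)$ be the best constant in this inequality for families that depend only on the history up to time $t$. It is nondecreasing and at most $2/\alpha$. Fix such a family $f$.

Let $N_e$ count the transitions of type $e$. The representation theorem gives, $Q_i$-almost surely,
\[
f_i=Q_i[f_i\mid r,x(0)]+\sum_e\int_0^tg^i_e(s)\big(dN_e(s)-\bar\lambda^i_e(s)\,ds\big).
\]
Here $g^i_e$ is predictable and vanishes unless $x(s^-)$ is the starting state of $e$. Its values at jump times are jumps of a martingale bounded by $\|f\|_\infty$, so we may take $|g^i_e|\le2\|f\|_\infty$. The isometry for these integrals gives
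\[
\int_0^tm(s)^2ds\le\|f\|_2^2,\qquad\text{where }\ m(s)^2=\frac1N\sum_{i,e}Q_i\big[g^i_e(s)^2\bar\lambda^i_e(s)\big].
\]
Since $\tilde P_i\ll Q_i$, the representation also holds $\tilde P_i$-almost surely. The two laws agree at time zero, so
\begin{equation}\label{eq:dual}
\mathcal B(f)=\sum_e\int_0^t\frac1N\sum_i\E\big[g^i_e(s,\tilde Z^i)\,(\tilde\lambda^i_e(s)-\bar\lambda^i_e(s))\big]ds .
\end{equation}
Fix $s$ and $e$, and drop them from the notation. With $\sigma_i=1+n(\tilde V^i-u^i)^2$, the bounds \eqref{eq:T1} and \eqref{eq:clip} give
\[
\big|\tilde\lambda^i-\bar\lambda^i-a(u^i)(\tilde V^i-u^i)\big|\le h^i+C\big(\alpha+\beta(\bar\lambda^i)^{1/2}\big)\sigma_i .
\]

\emph{The remainder.} Lemma \ref{lem:mom} gives $\E\sigma_i^2\le C_\tau$. In part II, where $\beta\neq0$, the inequalities \eqref{eq:hel2} and \eqref{eq:chain} and Proposition \ref{prop:ent} give
\[
\frac1N\sum_i\tilde P_i\big[(g^i)^2\bar\lambda^i\big]\le2m(s)^2+C_\tau\alpha\|f\|_\infty^2 .
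\]
By Cauchy-Schwarz and $\beta\sqrt\alpha\le C\alpha$, the remainder contributes at most
\[
2\|f\|_\infty G(s)/N+C_\tau\big(\alpha\|f\|_\infty+\beta m(s)\big)
\]
to the integrand of \eqref{eq:dual}.

\emph{The linear term.} Put $\ell_i=g^ia(u^i)$. This is a function of the history of site $i$, bounded by $2L\|f\|_\infty$. By \eqref{eq:split} we may replace $\tilde V^i-u^i$ by $S_i^>(\tilde Z^i)+S_i^<(\tilde Z^i)$, at a cost $C\alpha\|f\|_\infty$.

Let $\check P_i$ be the conditional law of $\tilde Z^i$ given $(\tilde Z^j)_{j>i}$. The function $S_i^>(\cdot)$ is determined by these histories, so $\E[(\ell_iS_i^>)(\tilde Z^i)]=\E\,\check P_i[\ell_iS_i^>]$. By \eqref{eq:hel1} and Lemma \ref{lem:mom},
\[
\E\big|(\check P_i-Q_i)[\ell_iS_i^>]\big|\le C_\tau\|f\|_\infty\,n^{-1/2}\big(\E\kappa(\check P_i,Q_i)\big)^{1/2}.
\]
By \eqref{eq:chain} and Proposition \ref{prop:ent}, the average of this over $i$ is at most $C_\tau\|f\|_\infty\sqrt{\alpha/n}\le C_\tau\alpha\|f\|_\infty$. The same argument in the opposite order applies to $S_i^<$. What remains of the linear term is
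\[
\frac1N\sum_i\E\,Q_i[\ell_i(S_i^>+S_i^<)]=\mathcal B(f'),\qquad f'_j(z')=\sum_{i\ne j}\int\ell_i(z)\,w(z,z')\,Q_i(dz).
\]
The family $f'$ depends only on the history up to time $s$. The column bound in \eqref{eq:range} gives $\|f'\|_\infty\le C\|f\|_\infty$. With Cauchy-Schwarz, it also gives $f_j'(z')^2\le B\sum_i\int\ell_i(z)^2w(z,z')\,Q_i(dz)$. In part II, \eqref{eq:T3} then yields
\[
\|f'\|_2^2\le\frac BN\sum_iQ_i[\ell_i^2u^i]\le C\big(m(s)^2+\|f\|_\infty^2/n\big).
\]
In both parts, therefore, $|\mathcal B(f')|\le C\,\Theta(s)\big(\alpha\|f\|_\infty+\beta m(s)\big)$.

Insert these bounds in \eqref{eq:dual}, and use Proposition \ref{prop:ent} and Cauchy-Schwarz in $s$. We obtain
\[
\Theta(t)\le C_\tau+C\int_0^t\Theta+C\Big(\int_0^t\Theta^2\Big)^{1/2}.
\]
Since $\Theta$ is nondecreasing, the last term is at most $\frac12\Theta(t)+C\int_0^t\Theta$. Gronwall's lemma gives $\Theta(\tau)\le C_\tau$.
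\end{proof}

\subsection{Propagation of chaos}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $P$ by $\tilde P$ changes $D_k$ and $I_k$ by at most
\[
\frac{4k}N\sum_i\P(Z^i\ne\tilde Z^i)\le C_\tau k\alpha .
\]
Since $N\alpha\ge1$, every $H\le H(\tilde P|Q)$ satisfies $\sqrt H+H\le C_\tau N\alpha$. Theorem \ref{thm:marg} with $\mu_i=\tilde P_i$ therefore gives $I_k\le C_\tau k\alpha$.

Next let $\varphi_A$, with $|\varphi_A|\le1$, attain $\|\tilde P_A-Q_A\|$. Put $\varphi_{A,i}=Q_{A\setminus\{i\}}\varphi_A-Q_A\varphi_A$, a function of the history of site $i$. Theorem \ref{thm:marg} with $\mu=Q$ gives
\[
\avg_{|A|=k}\|\tilde P_A-Q_A\|\le C_\tau k\alpha+\avg_{|A|=k}\sum_{i\in A}(\tilde P_i-Q_i)\varphi_{A,i}=C_\tau k\alpha+\mathcal B(f),
\]
where $f_i=k\avg_{A\ni i,\,|A|=k}\varphi_{A,i}$. Clearly $\|f\|_\infty\le2k$. Under $Q_A$, the $\varphi_{A,i}$ are projections of $\varphi_A$ on mutually orthogonal subspaces. By Jensen's inequality,
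\[
\|f\|_2^2\le k\avg_{|A|=k}\sum_{i\in A}Q_i\varphi_{A,i}^2\le k .
\]
Proposition \ref{prop:bias} now gives $D_k\le C_\tau(k\alpha+\sqrt k\,\beta)$. The two choices of $(\alpha,\beta)$ give parts I and II.
\end{proof}

\subsection{Lower bounds}

Here all constants may depend on $\tau$ and on the parameters of the model.

\begin{proof}[Proof of Proposition \ref{prop:SL}]
By exchangeability, take $A=\{1,\dots,k\}$, and put $l=\lfloor k/2\rfloor$. Let $\Lambda$ count the forest sites among $1,\dots,l$ at time $0$. Let $M$ count those among $l+1,\dots,2l$ at time $\tau$, and put $M_0=l\,p_F(\tau)$. For a constant $R\ge1$ chosen below, let $\theta(M)$ be $(M-M_0)/\sqrt l$ truncated to $[-R-1,R+1]$, and let $\chi=\1_{\{\Lambda>lp\}}$. These two bounded variables are uncorrelated under every product measure. It therefore suffices to prove that $\Cov(\chi,\theta(M))\ge cl/N$.

Let $X$ and $X'$ be the systems in which site $1$ starts as grass and as forest, with all other initial states equal. Given $X$, construct $X'$ with fresh randomness as follows.
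\begin{itemize}
\item Every birth in $X$ is copied. Sites that are grass in both systems also turn into forest in $X'$ at rate $\bar J(V'-V)$.
\item A death in $X$ is copied with probability $\phi(1-V')/\phi(1-V)$. Sites that are forest only in $X'$ die at rate $\phi(1-V')$.
\end{itemize}
Since $\phi$ is nondecreasing, this is a valid coupling in which the forest of $X'$ contains that of $X$.

Let $\Lambda'$ count the initial forest sites among $2,\dots,l$, and put $g(m)=\E[\theta(M)\mid\Lambda=m]$ in the original system. By symmetry,
\[
g(m+1)-g(m)=\E[\theta(M')-\theta(M)\mid\Lambda'=m]\ge0,
\]
where on the right $M$ and $M'$ refer to $X$ and $X'$. Also
\[
\Cov(\chi,g(\Lambda))=\sum_{m=0}^{l-1}\big(g(m+1)-g(m)\big)\Cov(\chi,\1_{\{\Lambda>m\}}).
\]
The covariances in the sum are positive. By the central limit theorem, they are at least some $c_R>0$ when $|m-lp|\le R\sqrt l$. Since $\P(\Lambda'=m)\le C/\sqrt l$, it follows that
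\[
\Cov(\chi,g(\Lambda))\ge c\,c_R\,\P(\{M'>M\}\cap\mathcal W),\qquad\mathcal W=\big\{|\Lambda'-lp|\le R\sqrt l,\ |M-M_0|\le R\sqrt l\big\}.
\]
The last bound of Lemma \ref{lem:mom} gives $\E|M-M_0|\le\sqrt l+Cl/\sqrt N\le C\sqrt l$ in the original system. This persists for $X$, which is that system conditioned on an event of probability $1-p$. Hence $\P(\mathcal W^c)\le C/R$.

If site $1$ stays grass in $X$ throughout $[0,\tau]$, let $Y$ count the sites among $l+1,\dots,2l$ that also do so. Otherwise put $Y=0$. Then $Y\le l$ and $\E Y\ge(1-p)\ee^{-2\bar J\tau}l$. We can thus fix $R$ so that $\E[Y\1_{\mathcal W}]\ge cl$.

Condition on $X$, with $Y\geq1$. If no fresh death clock rings at site $1$, then $V'-V\ge1/N$ throughout, so each of the $Y$ sites receives fresh births at rate at least $\bar J/N$. If one of them receives such a birth, and the one of least index among these has no fresh death, then $M'>M$. The fresh death clocks have rate at most $\phi(1)$, so
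\[
\P(M'>M\mid X)\ge\ee^{-2\tau\phi(1)}\big(1-\ee^{-\bar J\tau Y/N}\big)\ge cY/N .
\]
Since $\mathcal W$ is determined by $X$, we get $\P(\{M'>M\}\cap\mathcal W)\ge cl/N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:patch}]
In (i)--(iii), $V$ is constant in time and the limiting density is $p$.

(i.) The order of $\eps_n$ follows from $\Phi\in C^{1,\gamma-1}$ and from the second difference at $\frac12$. Under $Q$ no site jumps. Consider a patch containing $l\ge1$ sites of $A$. With probability at least $\frac14$, at least half of them start in state $0$ and $|V-\frac12|\ge cn^{-1/2}$. So one of them jumps with probability at least $c\min(1,ln^{-\gamma/2})$. Independence of the patches gives the bound on $D_k$.

Now let $\gamma<2$ and $n=N$, and take two disjoint groups of $\lfloor N^{\gamma/2}\rfloor$ sites. Given the initial states, the events that a group has no jump are independent. Their conditional probabilities converge jointly in law to the same nonconstant variable $\exp(-\frac\tau2|\zeta/2|^\gamma)$, with $\zeta$ standard normal. So the covariance of these events has a positive limit, and $I_k\ge c$.

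(ii.) Put $F=\ee^{-\tau\Phi}$, and let $\Lambda$ be binomial with parameters $n-1$ and $p$. For any $\Phi$,
\begin{equation}\label{eq:surv}
(P_i-Q_i)\big(x(\tau)=0\big)=(1-p)\big(\E F(\Lambda/n)-F(p)\big).
\end{equation}
In the present case this is at most $-cn^{-\gamma/2}$. Comparing the two binomial laws of the number of sites in state $0$ at time $\tau$ gives
\[
\Big\|\bigotimes_{i\in A}P_i-Q_A\Big\|\ge c\sqrt k\,n^{-\gamma/2}\qquad\text{for }k\le n^{2-\gamma}.
\]
We have $I_1=0$, and $I_k\le Ck/n$ by Theorem \ref{thm:main}. The triangle inequality proves the claim for $k\le\max(1,c'n^{2-\gamma})$, with $c'$ small. The rest of the range follows because $D_k$ is nondecreasing in $k$.

(iii.) We use the parabola argument of Baj\v sanski and Bojani\'c \cite{BB}. Let $\mathsf B_NF$ be the Bernstein polynomial of $F$. By \eqref{eq:surv} and the Lipschitz property, $|\mathsf B_NF-F|\le C/N$ on $[a,b]$. For a large constant $M$, the function $F_+(u)=F(u)+Mu^2$ thus satisfies $\mathsf B_NF_+-F_+\ge1/N$ on $[a,b]$.

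Suppose that $F_+$ is not convex on $[a,b]$. After subtracting an affine function, it attains its maximum over some subinterval at an interior point $p$. Binomial concentration then gives $\mathsf B_NF_+(p)-F_+(p)\le o(1/N)$, a contradiction. So $F+Mu^2$ is convex, and in the same way $F-Mu^2$ is concave. Hence $F$ and $\Phi=-\tau^{-1}\log F$ have Lipschitz derivatives on $(a,b)$.

(iv.) This initial condition satisfies $H_{IC}$ if $A$ and its complement are placed at two different locations, so Theorem \ref{thm:main} bounds $D_k$. Let $\Lambda$ count the sites of $A$ in state $1$. Given $\Lambda$, no site jumps with probability $\exp(-\tau(k-\Lambda)\Lambda/N)$ under $P$, and with probability $\exp(-\tau(k-\Lambda)k/(2N))$ under $Q$. The event $\{k/2+\sqrt k\le\Lambda\le3k/4\}$ has probability at least $c$. On it, the second probability exceeds the first by at least $ck^{3/2}/N\ge cN^{-1/4}$.
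\end{proof}

\end{document}
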